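\documentclass[letterpaper,11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\gl}{\gamma'_\ell}
\newcommand{\gll}{\gamma'_{\ell\ell}}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the superlocal fractional Reed bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edwards and King proved that the fractional chromatic number of a graph is at most the maximum, over its edges $uv$, of $\frac14(d(u)+d(v)+\omega(u)+\omega(v)+2)$. Their proof analyses a greedy colouring algorithm driven by random maximum stable sets. We give a short proof that uses no algorithm and no probability, only one extremal stable set and linear programming duality. The same argument yields a sharper bound. We also show that the conjectured extension from edges to maximal cliques is false.
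\end{abstract}

\section{Introduction}

All graphs are finite and simple. A vertex $v$ has degree $d(v)$ and closed neighbourhood $\tilde N(v)$, and $\omega(v)$ is the maximum size of a clique containing it. As usual $\Delta$, $\omega$, $\chi$ and $\chi_f$ stand for maximum degree, clique number, chromatic number and fractional chromatic number.

The background to this note is a conjecture of Reed \cite{reed}.

\begin{conjecture}[Reed]
For every graph, $\chi\le\lceil\frac12(\Delta+1+\omega)\rceil$.
\end{conjecture}

Reed showed that $\chi_f\le\frac12(\Delta+1+\omega)$; see \cite[Chapter 21]{mr}. McDiarmid noticed that the degree and the clique can be measured at the same vertex (a proof is given in \cite[\S2.2]{king}). Write
\[
\gl(v)=\tfrac12\bigl(d(v)+1+\omega(v)\bigr).
\]

\begin{theorem}[Local bound]\label{thm:local}
For every graph $G$, $\chi_f(G)\le\max_{v}\gl(v)$.
\end{theorem}

Edwards and King \cite{ek} went further, replacing the value at one vertex by the average over the two ends of an edge. For a graph $G$ with at least one edge, put
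\[
\gll(G)=\max_{uv\in E(G)}\tfrac12\bigl(\gl(u)+\gl(v)\bigr).
\]

\begin{theorem}[Superlocal bound]\label{thm:main}
For every graph $G$ with at least one edge, $\chi_f(G)\le\gll(G)$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem, the main general result of \cite{ek}. That paper also applies it in proving $\chi\le\lceil\gll\rceil$ for quasi-line graphs and for graphs of stability number two. We do not revisit those applications.

\subsection{Working in the dual}

The only earlier proof of Theorem \ref{thm:main} known to us is the original one. It takes from \cite{king} an inequality for a uniformly random maximum stable set, and extends it to pairs of adjacent vertices. It then runs Reed's greedy fractional colouring algorithm and sums the inequality over the iterations. There are two cases, according to whether an unfinished vertex has an unfinished neighbour, and the second requires splitting the run at the moment when the last neighbour is finished. Later treatments of the method \cite{djkp,dk,ps} keep both the random stable set and the algorithm.

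We construct no colouring. Given weights on the vertices, we look for a single heavy stable set. Complementary slackness turns the given weights into new ones, and the set we want is a maximum stable set with ties broken by the new weights. Passing from vertices to edges costs almost nothing, since a multiplier on an edge can simply be handed to each of its ends.

Some ingredients have clear precedents. With constant weights, Lemma \ref{lem:one} below is the count behind Fajtlowicz's bound $2|V|/(\Delta+1+\omega)$ on the stability number \cite{faj}. With general weights it is a deterministic counterpart of the inequality from \cite{king}, from which it could also be obtained by averaging. The linear forms we use are those of the local occupancy method \cite{djkp,dk}, and linear programs built from such forms are studied in \cite{dsst}. A related weighted version of Theorem \ref{thm:local} appears in \cite{ek13}. Deleting a vertex whose variable vanishes at an optimum is a standard step in iterative rounding \cite{lrs}.

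Section \ref{sec:proof} contains the whole proof. Section \ref{sec:avg}, which is not needed for it, asks which other averages of $\gl$ bound $\chi_f$.

\section{Proving the superlocal bound}\label{sec:proof}

Let $G=(V,E)$. For $x,w\in\R^V$ and $X\subseteq V$, write $x(X)=\sum_{v\in X}x(v)$ and $w\cdot x=\sum_{v\in V}w(v)x(v)$. We use two textbook forms of linear programming duality.
\begin{itemize}
\item \emph{Fractional cliques} \cite[Chapter 3]{su}. The number $\chi_f(G)$ is the maximum of $w(V)$ over all nonnegative $w\in\R^V$ with $w(S)\le1$ for every stable set $S$.
\item \emph{Complementary slackness} \cite[\S7.9]{sch}. If $x$ maximizes $w\cdot x$ subject to finitely many constraints $a_i\cdot x\le b_i$, then $w$ is a nonnegative linear combination of those $a_i$ with $a_i\cdot x=b_i$.
\end{itemize}

For $x\in\R^V$ and $v\in V$ define
\[
\gamma_x(v)=\tfrac12\bigl(\omega(v)\,x(v)+x(\tilde N(v))\bigr).
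\]
This is linear in $x$, and it equals $\gl(v)$ when $x$ is identically $1$. When $x$ is the indicator vector of a set $S$ we write $\gamma_S$.

\begin{lemma}\label{lem:one}
For every nonnegative $y\in\R^V$ there is a stable set $S$ with $\sum_{v}y(v)\gamma_S(v)\ge y(V)$.
\end{lemma}

\begin{proof}
Among the stable sets of maximum cardinality, choose $S$ with $y(S)$ as large as possible. For $s\in S$ let $K_s=\{v:\tilde N(v)\cap S=\{s\}\}$, and note that $s\in K_s$. If two vertices of $K_s$ were nonadjacent, exchanging $s$ for both would increase $|S|$. If some $v\in K_s$ had $y(v)>y(s)$, exchanging $s$ for $v$ would increase $y(S)$. So $K_s$ is a clique and $y(K_s)\le\omega(s)y(s)$. Therefore
\[
2\sum_v y(v)\gamma_S(v)\ \ge\ \sum_{s\in S}y(K_s)+\sum_v y(v)\,|\tilde N(v)\cap S|\ \ge\ 2y(V),
\]
where the last inequality holds because every vertex $v$ either lies in some $K_s$ or has $|\tilde N(v)\cap S|\ge2$.
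\end{proof}

Call $x\in[0,1]^V$ \emph{feasible} if $\gamma_x(u)+\gamma_x(v)\le2$ for every edge $uv$. Deleting a vertex cannot increase any value of $\gamma_x$, so a feasible vector remains feasible when restricted to an induced subgraph.

\begin{proposition}\label{prop:main}
If $w\in\R^V$ is nonnegative and $x$ is feasible, then some stable set $S$ has $w(S)\ge w\cdot x$.
\end{proposition}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. We may assume that $x$ maximizes $w\cdot x$ over the polytope of feasible vectors. If $x(v)=0$ for some $v$, apply induction to $G-v$. If some $v$ is isolated, apply induction to $G-v$ and add $v$ to the stable set. So suppose that neither occurs. Since the ends of an edge $uv$ have $\omega(u),\omega(v)\ge2$,
\begin{equation}\label{eq:edge}
2x(u)+2x(v)\le\gamma_x(u)+\gamma_x(v)\le2.
\end{equation}
Hence $0<x(v)<1$ for all $v$, and only edge constraints can be tight at $x$.

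By complementary slackness there are numbers $z_{uv}\ge0$, one for each edge and zero unless $\gamma_x(u)+\gamma_x(v)=2$, such that for all $f\in\R^V$,
\[
w\cdot f=\sum_{uv\in E}z_{uv}\bigl(\gamma_f(u)+\gamma_f(v)\bigr)=\sum_v y(v)\gamma_f(v),
\]
where $y(v)$ is the sum of $z$ over the edges at $v$. Taking $f=x$ gives $w\cdot x=2\sum_{uv\in E}z_{uv}=y(V)$. Taking $f$ to be the indicator vector of the set $S$ from Lemma \ref{lem:one} gives $w(S)\ge y(V)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $k=\gll(G)$. As $k\ge2$, the constant vector $1/k$ is feasible. If $w$ is nonnegative and $w(S)\le1$ for every stable set $S$, then $w(V)/k\le1$ by Proposition \ref{prop:main}. Thus $\chi_f(G)\le k$.
\end{proof}

\section{Changing the average}\label{sec:avg}

The two ends of an edge need not count equally. Inequality (\ref{eq:edge}) is the only obstacle to favouring the end with the smaller value of $\gl$, and it often has room to spare.

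\begin{theorem}\label{thm:sharp}
Let $G$ have at least one edge, and name the ends of each edge $uv$ so that $\gl(u)\le\gl(v)$. Then
\[
\chi_f(G)\le\max_{uv\in E}\left(\gl(u)+\frac{\gl(v)-\gl(u)}{\omega(v)}\right).
\]
\end{theorem}

\begin{proof}
For an edge $uv$ put $t=1/\omega(v)\le\frac12$, and replace its constraint by $(1-t)\gamma_x(u)+t\gamma_x(v)\le1$. Repeat the proof of Proposition \ref{prop:main}, keeping the names of the ends and all values of $\omega(\cdot)$ and $t$ as they are in $G$ when vertices are deleted. This is legitimate because Lemma \ref{lem:one} uses $\omega(s)$ only as an upper bound on $|K_s|$. In place of (\ref{eq:edge}) we have
\[
x(u)+x(v)\le\frac{1+(1-t)\omega(u)}2\,x(u)+\frac{1+t\,\omega(v)}2\,x(v)\le(1-t)\gamma_x(u)+t\gamma_x(v)\le1.
\]
The edge $uv$ now contributes $(1-t)z_{uv}$ to $y(u)$ and $tz_{uv}$ to $y(v)$, so again $w\cdot x=\sum z_{uv}=y(V)\le w(S)$. Finally, if $k$ is the stated maximum, then $k\ge2$ and the constant vector $1/k$ satisfies the new constraints.
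\end{proof}

For example, take $K_n$ with $n\ge3$ and attach $D$ pendant vertices to one of its vertices. Theorem \ref{thm:main} gives $n+D/4$, while Theorem \ref{thm:sharp} gives $n+D/(2n)$.

Edwards and King conjectured in their concluding section that one may average over maximal cliques instead of edges. Our induction does not extend to this setting, because deleting a vertex can increase the average over a clique. In fact the conjecture fails. The example below uses random bipartitions of lines, a device familiar from Ramsey theory (see for instance \cite{mv}).

\begin{proposition}\label{prop:counter}
There is a graph $G$ such that every maximal clique $C$ has $\frac1{|C|}\sum_{v\in C}\gl(v)<\chi_f(G)$.
\end{proposition}

\begin{proof}
Let $b=10^4$, $m=45$ and $r=500$. Call the elements of $\{1,\dots,b\}^m$ \emph{points}. A \emph{line} is a set of $b$ points obtained by fixing all coordinates but one. There are $mb^{m-1}$ lines, and each point is on $m$ of them. Toss an independent fair coin for each incident point--line pair, and form a graph $H$ by joining two points of a line when their coins for that line differ. Three pairwise collinear points lie on a single line, so $H$ is triangle-free.

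Let $s=\frac32b^{m-1}$. A fixed set $I$ of $s$ points is stable with probability at most
\[
\prod_{\text{lines }L}2^{1-|I\cap L|}=2^{mb^{m-1}-ms}=2^{-15s}.
\]
The number of such sets is at most $(eb^m/s)^s<(2b)^s<2^{15s}$. We may therefore fix an outcome in which none of them is stable. Then $\chi_f(H)>b^m/s>6666$.

To obtain $G$ from $H$, add for each line $L$ a clique $R_L$ of $r$ new vertices, each adjacent to all points of $L$. Every clique of $H$ lies in a line, so every maximal clique of $G$ consists of some $R_L$ and at most two points. In particular $\omega(G)\le r+2$. A new vertex has $\gl\le\frac12(b+2r+2)=5501$, and a point has $\gl\le\frac12(m(b+r)+r+2)<250000$. The average of $\gl$ over a maximal clique is thus at most $5501+2\cdot250000/r=6501$, whereas $\chi_f(G)\ge\chi_f(H)>6666$.
\end{proof}

\section{Conclusion}

The proof in Section \ref{sec:proof} needs three things from the edge constraints. Each is an average of the forms $\gamma_x(v)$, they survive the deletion of a vertex, and they keep a positive vector away from the bounds $x(v)\le1$. Any other system of constraints with these properties gives a bound on $\chi_f$ in the same way. Proposition \ref{prop:counter} shows that averaging alone is not enough.

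Edwards and King also ask whether $\chi_f(G)$ is at most the largest average of $\gl$ over a closed neighbourhood in a subgraph of $G$, with $\gl$ computed in that subgraph. We have not settled this question.

\end{document}
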